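\documentclass[letterpaper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{Edges in diameter-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is diameter-$k$-critical if it has diameter $k$ and deleting any edge
increases the diameter. Let $f(n,k)$ be the largest number of edges in such a
graph on $n$ vertices. A conjecture of Krishnamoorthy and Nandakumar from 1981
predicts that $f(n,k)=n^2/(4(k-1))+o(n^2)$ for every $k\ge3$, and the best upper
bound so far has been $n^2/(2k)+o(n^2)$. We disprove the conjecture for every
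$k\ge10$. We also show that it becomes correct in the limit $k\to\infty$, and
we find the order of the discrepancy: when $n$ is large in terms of $k$,
\[
f(n,k)=\left(1+\Theta\left(\frac1{\log k}\right)\right)\frac{n^2}{4k}.
\]
The upper bound comes from the triangle removal lemma and a count of the
triangles in an auxiliary graph.
\end{abstract}

\section{Introduction}

For vertices $u,v$ of a graph $G$, let $d(u,v)=d_G(u,v)$ be the length of a
shortest path between them, with $d(u,v)=\infty$ if there is no such path. The
diameter of $G$ is the largest of these distances. Say that $G$ is
\emph{diameter-$k$-critical} if its diameter is $k$ and $G-e$ has diameter
greater than $k$ for every edge $e$. Write $e(G)$ and $t(G)$ for the numbers of
edges and triangles of $G$, and let $f(n,k)$ be the maximum of $e(G)$ over all
diameter-$k$-critical graphs on $n$ vertices.

The case $k=2$ is the Murty--Simon conjecture, which states that
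$f(n,2)=\lfloor n^2/4\rfloor$ (see \cite{CH}). F\"uredi \cite{Fu} proved it for
large $n$ using the Ruzsa--Szemer\'edi theorem, and Das and Fox \cite{DF} have
recently given a proof for all $n$.

Much less is known when $k\ge3$. Caccetta and H\"aggkvist \cite{CH} proposed a
candidate for the extremal graph, and Krishnamoorthy and Nandakumar \cite{KN}
found a denser one. Take $m$ disjoint paths with $k-1$ vertices each, join one
new vertex to all of their first vertices, and join $n-(k-1)m-1$ further
vertices to all of their last vertices. For $m\approx n/(2(k-1))$ this graph has
$n^2/(4(k-1))+O(n)$ edges. They conjectured that their construction is optimal
(see also \cite{LM,WZZ}). We state the conjecture in its asymptotic form.

\begin{conj}[Krishnamoorthy--Nandakumar]\label{conj:KN}
For fixed $k\ge3$ and $n\to\infty$,
\[
f(n,k)=\frac{n^2}{4(k-1)}+o(n^2).
\]
\end{conj}

Loh and Ma \cite{LM} proved that $f(n,k)\le 3n^2/k$ and that
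$f(n,3)\le n^2/6+o(n^2)$. Wang, Zhang and Zhu \cite{WZZ} extended the second
bound to all $k\ge3$ by showing that
\begin{equation}\label{eq:old}
f(n,k)\le\frac{n^2}{2k}+o(n^2).
\end{equation}
For large $k$ this leaves a factor of almost two between the two bounds.

Our first result shows that Conjecture \ref{conj:KN} fails for every $k\ge10$.

\begin{thm}\label{thm:false}
For fixed $k\ge10$ and $n\to\infty$,
\[
f(n,k)\ge\frac{n^2}{4(k-1)-\frac1{81}}-O(n).
\]
\end{thm}

Our second result removes the factor of two, and determines the order of the
next term as a function of $k$.

\begin{thm}\label{thm:main}
There is $k_0$ such that for every $k\ge k_0$ and all $n$ sufficiently large in
terms of $k$,
\begin{equation}\label{eq:main}
\left(1+\frac1{8\ln k}\right)\frac{n^2}{4k}\le f(n,k)\le
\left(1+\frac7{\ln k}\right)\frac{n^2}{4k}.
\end{equation}
\end{thm}

Thus the relative excess of $f(n,k)$ over $n^2/(4k)$ has order $1/\log k$,
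whereas Conjecture \ref{conj:KN} predicts order $1/k$.

The upper bound follows the approach of Mubayi and Mukherjee \cite{MM} to
counting triangles in graphs without the suspension of a bipartite graph. A local
restriction leaves room for only $o(n^3)$ triangles, so the removal lemma
confines them to $o(n^2)$ edges. After cleaning, one bounds the number of
triangles by a multiple of the number of edges, and the Nordhaus--Stewart
inequality then produces the constant $1/4$. We apply the first step to a graph
that records the first edges of shortest paths, and the second to a graph whose
edges are certain pairs of vertices on these paths. Assigning pairs of vertices
to critical edges and cleaning by means of the Ruzsa--Szemer\'edi theorem already
appear in \cite{Fu,LM,WZZ}. The new ingredient is a weighted inequality along
shortest paths (Claim \ref{clm:harmonic}), which is the source of the logarithm.

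Section 2 collects the tools that we need. The constructions, which give
Theorem \ref{thm:false} and the lower bound in Theorem \ref{thm:main}, are in
Section 3. The upper bound is proved in Section 4, and Section 5 lists some
questions that remain.

\section{Preliminaries}

We rely on three classical results. The first is the triangle removal lemma.

\begin{lemma}[Ruzsa--Szemer\'edi \cite{RS}]\label{lem:removal}
For every $\epsilon>0$ there is $\delta>0$ such that every graph with $N$
vertices and at most $\delta N^3$ triangles has a set of at most $\epsilon N^2$
edges that contains an edge of every triangle.
\end{lemma}

\begin{lemma}[Nordhaus--Stewart \cite{NS}]\label{lem:NS}
A graph with $n$ vertices and $m$ edges has at least $m(4m-n^2)/(3n)$ triangles.
\end{lemma}

\begin{lemma}[K\H ov\'ari--S\'os--Tur\'an \cite{KST}]\label{lem:KST}
A graph with $n$ vertices and no $4$-cycle has $O(n^{3/2})$ edges.
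\end{lemma}

From now on $k\ge3$ is fixed. A pair $\{y,z\}$ of vertices is a \emph{witness}
for an edge $e$ if $d(y,z)\le k$ and every walk of length at most $k$ from $y$
to $z$ uses $e$. A graph of diameter $k$ is diameter-$k$-critical exactly when
each of its edges has a witness. The following observation is standard.

\begin{lemma}\label{lem:subpath}
Let $\{y,z\}$ be a witness for $e$, and let $P$ be a shortest path from $y$ to
$z$. If $v$ and $w$ lie in different components of $P-e$, then every shortest
path from $v$ to $w$ contains $e$.
\end{lemma}

\begin{proof}
A shortest $v$--$w$ path that avoids $e$ could replace the part of $P$ between
$v$ and $w$. This would give a $y$--$z$ walk of length at most $k$ that avoids
$e$.
\end{proof}

\section{Dense diameter-critical graphs}

In this section we prove Theorem \ref{thm:false} and the lower bound in
Theorem \ref{thm:main}. We first show that it is enough to give witnesses to many
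edges, since the diameter can be corrected afterwards.

\subsection{Correcting the diameter}

Given a partition of the vertices of a graph into nonempty \emph{classes}, the
\emph{quotient} is the graph on the classes in which two classes are adjacent if
some edge joins them.

\begin{lemma}\label{lem:complete}
For every $r$ there is $C=C(k,r)$ with the following property. Let $G_0$ be a
graph whose vertices are partitioned into $r$ classes, and let $E_0$ be a
nonempty set of its edges. Suppose that each $e\in E_0$ has a witness $\{y,z\}$
in $G_0$ with $d_{G_0}(y,z)=k$, such that the classes $Y\ni y$ and $Z\ni z$
satisfy:
\begin{itemize}
\item[(a)] $Y$ and $Z$ are at distance at least $k-1$ in the quotient;
\item[(b)] $d_{G_0}(y',z')\le k$ for all $y'\in Y$ and $z'\in Z$.
\end{itemize}
Then there is a diameter-$k$-critical graph with exactly $|V(G_0)|+C$ vertices
and at least $|E_0|$ edges.
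\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:complete}]
Fix one such witness for each $e\in E_0$, and call the resulting pairs $\{Y,Z\}$
\emph{protected}. Write $k=2s+\rho$ with $\rho\in\{1,2\}$, so that $s\ge1$.

We begin with a graph $K$ that has a vertex $\tau_Y$ for each class $Y$. If
$\rho=1$, join $\tau_Y$ to $\tau_Z$ whenever $Y\ne Z$ and $\{Y,Z\}$ is not
protected, and add one vertex adjacent to every $\tau_Y$. If $\rho=2$, add a
clique with a vertex $u_{YZ}$ for each ordered pair of distinct classes. Join
$u_{YZ}$ to $\tau_Y$, and also to $\tau_Z$ if $\{Y,Z\}$ is not protected. In both
cases $K$ has diameter at most $\rho+1$. Moreover, for $Y\ne Z$ the distance
$d_K(\tau_Y,\tau_Z)$ equals $\rho+1$ if $\{Y,Z\}$ is protected, and $\rho$
otherwise.

Form $G$ from disjoint copies of $G_0$ and $K$ as follows. For each class $Y$,
take a path with $s$ vertices whose last vertex is $\tau_Y$ and whose other
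vertices are new, and join its first vertex to all of $Y$. The number $C$ of
vertices outside $G_0$ depends only on $k$ and $r$.

Every vertex of a class $Y$ is within distance $s$ of $\tau_Y$, and every vertex
outside $G_0$ is within distance $s-1$ of $K$. Hence two vertices that are not
both in $G_0$ are at distance at most $s+(s-1)+(\rho+1)=k$. Two vertices of $G_0$
are at distance at most $k$ by (b) if their classes form a protected pair, and at
most $2s+\rho=k$ otherwise. So $G$ has diameter at most $k$.

Now let $\{y,z\}$ be the chosen witness for $e\in E_0$, and suppose that a
$y$--$z$ walk of length at most $k$ leaves $G_0$. Consider its excursions, that
is, the subwalks of length at least two whose ends lie in $G_0$ and whose other
vertices do not. An excursion between different classes has length at least
$2s+\rho=k$, so it is the whole walk. But then its classes form a protected pair
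and its length is at least $k+1$, which is impossible. So every excursion returns
to the class where it started. Omitting the excursions gives a $Y$--$Z$ walk of
length at most $k-2$ in the quotient, contrary to (a).

It follows that $d_G(y,z)=k$ and that $\{y,z\}$ is a witness for $e$ in $G$. An
edge-minimal spanning subgraph of $G$ of diameter at most $k$ is therefore
diameter-$k$-critical, and it contains $E_0$.
\end{proof}

\subsection{Blocks and templates}

As in \cite{KN}, about half of our vertices will be joined to the first vertices
of many disjoint paths. Our paths have $k$ vertices in place of $k-1$. This costs
some edges, but it allows us to add edges between vertices at the same position
on different paths. The next two definitions provide witnesses for these edges.

\begin{defn}[Nest]
A \emph{nest} is a sequence $\mathcal I_0,\dots,\mathcal I_{h-1}$ of families of
integer intervals $[a,b]$, each with $b-a$ even and nonnegative, such that
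$\mathcal I_0=\{[1,2k-1]\}$ and the following holds for $j\ge1$. The intervals of
$\mathcal I_j$ are pairwise disjoint subsets of $[2,k]$, and each
$[c,d]\in\mathcal I_j$ has a \emph{parent} $[a,b]\in\mathcal I_{j-1}$ such that
$a<c\le d<b$ and at least one of $c=a+1$ and $d=b-1$ holds.
\end{defn}

\begin{defn}[Block]
The \emph{block} of a nest has vertices $(j,i)$ for $0\le j<h$ and $1\le i\le k$.
For each $j$ it contains the path $(j,1),\dots,(j,k)$, called a \emph{row}. For
each $j\ge1$ and each interval of $\mathcal I_j$, with midpoint $i$, it also
contains the edge between $(j,i)$ and $(j-1,i)$, called a \emph{rung}. The
\emph{level} of $(j,i)$ is $i$, and its \emph{height} is
\[
\varphi(j,i)=
\begin{cases}
\min\{i-a,\,b-i\}&\text{if } i\in[a,b]\in\mathcal I_j,\\
-1&\text{if $i$ lies in no interval of }\mathcal I_j.
\end{cases}
\]
Vertices of height $0$ are \emph{heads}. The vertex $(0,k)$, which has height
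$k-1$, is the \emph{summit}.
\end{defn}

Two blocks are shown in Figure \ref{fig:blocks}.

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{cccccccccc}
0&1&2&3&4&5&6&7&8&9\\
\cdot&0&1&2&3&\mathbf4&3&2&1&0\\
\cdot&\cdot&0&\mathbf1&0&\cdot&0&\mathbf1&0&\cdot\\
\cdot&\cdot&\cdot&\mathbf0&\cdot&\cdot&\cdot&\mathbf0&\cdot&\cdot
\end{array}
\qquad\qquad
\begin{array}{cccccccccc}
0&1&2&3&4&5&6&7&8&9\\
\cdot&0&1&2&\mathbf3&2&1&0&\cdot&\cdot\\
\cdot&\cdot&\mathbf0&\cdot&0&\mathbf1&0&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\mathbf0&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
\caption{Heights in the blocks $X_1$ (left) and $X_2$ (right) for $k=10$, with
row $0$ on top. Dots have height $-1$. Each bold entry is joined by a rung to the
entry above it.\label{fig:blocks}}
\end{figure}

\begin{lemma}\label{lem:block}
In every block, the heights of adjacent vertices differ by at most one, each head
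is joined to the summit by a path of length $k-1$, and each level contains at most
one head.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:block}]
The first statement is clear for the edges of a row. Let $[c,d]\in\mathcal I_j$
have midpoint $i$ and parent $[a,b]$. If $c=a+1$, then $i\le(a+b)/2$, and so
$\varphi(j-1,i)=i-a=\varphi(j,i)+1$. The case $d=b-1$ is symmetric. Thus the
height rises by exactly one along each rung from row $j$ to row $j-1$.

Every vertex of nonnegative height other than the summit has a neighbor whose
height is greater by one. To find it, move along the row towards the midpoint of
the interval, or take the rung if already at the midpoint. Repeating this step
from a head proves the second statement.

Finally, if $(j,i)$ is a head and $j'<j$, then $i$ lies strictly inside an
interval of $\mathcal I_{j'}$. Hence $(j',i)$ has positive height and is not a
head.
\end{proof}

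A \emph{bare row} is a path whose vertices have levels $1,\dots,k$ in order and
all have height $-1$. A \emph{template} is a disjoint union of blocks and bare
rows.

\begin{prop}\label{prop:template}
Let $T$ be a template with $M$ rows in total, of which $p$ are bare. Suppose that
level $i$ of $T$ contains $H_i$ heads and $P_i$ vertices of positive height. If
$\gamma<k/2$ and
\begin{equation}\label{eq:gamma}
\gamma M^2\le\sum_{i=1}^kH_i\left(M-P_i-\frac{H_i}2\right)+\frac{p^2}2,
\end{equation}
then
\[
f(n,k)\ge\frac{n^2}{4(k-\gamma)}-O(n).
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:template}]
Let $n$ be large, and set $q=\lfloor n/(2(k-\gamma)M)\rfloor$ and $C=C(k,kM+1)$.
Take $q$ disjoint copies of $T$, and call their blocks and bare rows
\emph{pieces}. Add a set $A$ of $n-kMq-C$ new vertices, which is possible because
$\gamma<k/2$. Give them level $0$ and height $-1$. Obtain $G_0$ by adding the
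following edges.
\begin{enumerate}
\item Join every vertex of $A$ to every vertex of level $1$.
\item Join every head to every other vertex that has the same level and height at
most $0$.
\item Join the vertices of level $k$ in the bare rows to one another.
\end{enumerate}
Let $E_0$ consist of the added edges that do not lie inside a piece. The classes
of $G_0$ are $A$ and, for each vertex of $T$, the set of its $q$ copies.

Level and height are constant on each class, and each changes by at most one along
an edge. For the height this follows from Lemma \ref{lem:block} and the fact that
both ends of every added edge have height $0$ or $-1$. The only edges that change
the level are those of the rows and those of type 1. We now verify the hypothesis
of Lemma \ref{lem:complete} for each $e\in E_0$.

\begin{itemize}
\item {\bf Type 1.} Let $e$ join $y\in A$ to the first vertex of a row, and let
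$z$ be the last vertex of that row. A $y$--$z$ walk of length at most $k$ must
raise the level in each of $k$ steps, so it consists of $e$ followed by the row.
Condition (a) follows by comparing levels, and (b) is clear.

\item {\bf Type 2.} Let $e=yg$, where $g$ is a head of level $i$ in a block $X$
and $y\notin X$. Let $z$ be the summit of $X$. By Lemma \ref{lem:block} there is a
$y$--$z$ path of length $k$. Consider any $y$--$z$ walk of length at most $k$. It
avoids $A$, since a walk through $A$ has length at least $i+k$. So its last entry
into $X$ is along an edge of type 2, and arrives at a vertex of height at most $0$.
At least $k-1$ further steps are needed to reach $z$, and at least $k$ unless this
vertex is a head. Therefore the entry is the first step of the walk, and it arrives
at a head of $X$ of level $i$. By Lemma \ref{lem:block} this head is $g$. Hence the
walk uses $e$ and has length exactly $k$. Condition (a) follows by comparing
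heights. Condition (b) holds because each copy of $y$ is equal or adjacent to each
copy of $g$.

\item {\bf Type 3.} Let $e$ join the last vertices of two bare rows $B$ and $B'$.
Let $y$ be the last vertex of $B$ and $z$ the first vertex of $B'$. A $y$--$z$ walk
of length at most $k$ avoids $A$ and takes at least $k-1$ steps along rows. So it
has exactly one other step, which goes from $B$ to $B'$. Bare rows contain no
heads, so $e$ is the only edge between $B$ and $B'$. Hence the walk uses $e$ and has
length exactly $k$. Condition (a) follows by comparing levels, and (b) follows from
the edges of type 3.
\end{itemize}

Level $i$ of $G_0$ has $(M-P_i)q$ vertices of height at most $0$, of which $H_iq$
are heads. Only $O(q)$ edges lie inside pieces. By (\ref{eq:gamma}), the set $E_0$
therefore contains at least $\gamma(Mq)^2-O(n)$ edges of types 2 and 3.
Consequently,
\[
|E_0|\ge(n-kMq)Mq+\gamma(Mq)^2-O(n)=\frac{n^2}{4(k-\gamma)}-O(n).
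\]
Since $G_0$ has $n-C$ vertices, Lemma \ref{lem:complete} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:false}}

Let $k\ge10$. Let $X_1$ and $X_2$ be the blocks with four rows given by the
following nests (see Figure \ref{fig:blocks}):
\[
\begin{array}{llll}
X_1:&\mathcal I_1=\{[2,10]\},&\mathcal I_2=\{[3,5],[7,9]\},&\mathcal I_3=\{[4,4],[8,8]\},\\[2pt]
X_2:&\mathcal I_1=\{[2,8]\},&\mathcal I_2=\{[3,3],[5,7]\},&\mathcal I_3=\{[6,6]\}.
\end{array}
\]
Let $T$ consist of three copies of $X_1$, one copy of $X_2$ and two bare rows. Then
$M=18$, $p=2$, $H_i=0$ for $i>10$, and
\[
\begin{array}{c|cccccccccc}
i&1&2&3&4&5&6&7&8&9&10\\\hline
H_i&4&4&4&3&4&1&4&4&3&3\\
P_i&0&4&8&11&8&9&8&10&7&4
\end{array}
\]
Thus $\sum H_i=34$, $\sum H_iP_i=227$ and $\sum H_i^2=124$. The right side of
(\ref{eq:gamma}) equals
\[
18\cdot34-227-62+2=325.
\]
Proposition \ref{prop:template} applies with $\gamma=325/324$, and
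$4(k-\gamma)=4(k-1)-\frac1{81}$.\hfill$\Box$

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}

Let $k'$ be the largest even integer not exceeding $k$, and put
$\mathcal I_1=\{[2,k']\}$. Obtain each later family from the previous one by the
following rules, stopping when no intervals are produced. An interval $[a,b]$ with
$b-a\ge4$ has two children $[a+1,c]$ and $[c+2,b-1]$, where $c$ is chosen so that
their lengths $c-a-1$ and $b-c-3$ are even, nonnegative, and differ by at most two.
An interval $[a,a+2]$ has the single child $[a+1,a+1]$, and a one-point interval has
no children. This defines a nest.

If an interval has length $\ell$, then each of its children has length $\ell'$ with
$\ell'+2\le(\ell+2)/2$. So $\mathcal I_j$ is nonempty only if $2\le k/2^{j-1}$, and
the block has $h\le\log_2k+1$ rows.

Suppose that $s$ intervals have two children. Every point of $[2,k']$ is an endpoint
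of some interval, except for the $s$ points of the form $c+1$. There are $s+1$
intervals with no children, and different intervals have no common endpoint. Hence
$[2,k']$ contains at least $3s$ endpoints, so at least three quarters of its points
are endpoints. Counting also the head $(0,1)$, the number $L$ of heads satisfies
\[
L\ge1+\frac34(k'-1)\ge\frac34(k-1).
\]

Let $T$ consist of this block and $h$ bare rows, so that $M=2h$. At each of the $L$
levels that contain a head we have $H_i=1$ and $P_i\le h-1$. The right side of
(\ref{eq:gamma}) is therefore at least $Lh$, and we may take $\gamma=L/(4h)\le k/4$.
Now
\[
\frac1{4(k-\gamma)}\ge\frac1{4k}\left(1+\frac\gamma k\right)
\qquad\text{and}\qquad
\frac\gamma k\ge\frac{3(k-1)}{16k(\log_2k+1)}.
\]
Since $\frac3{16}\ln2>\frac18$, the last expression exceeds $1/(8\ln k)$ for large
$k$. Proposition \ref{prop:template} now gives the lower bound in
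(\ref{eq:main}).\hfill$\Box$

\section{The upper bound}

Write $\sigma_\ell=\sum_{i=1}^\ell\frac1{2i+1}$, so that
$\sigma_\ell=\frac12\ln\ell+O(1)$. We prove the following explicit estimate.

\begin{prop}\label{prop:upper}
For fixed $k\ge3$ and $n\to\infty$,
\begin{equation}\label{eq:upper}
f(n,k)\le\left(1+\frac{3k}{(k-\sqrt k)\,\sigma_k}+\frac2{\sqrt k}\right)
\frac{n^2}{4(k-\sqrt k)}+o(n^2).
\end{equation}
\end{prop}

As $k\to\infty$, the coefficient of $n^2$ in (\ref{eq:upper}) is
$\frac1{4k}\bigl(1+\frac{6+o(1)}{\ln k}\bigr)$. So Proposition \ref{prop:upper}
implies the upper bound in Theorem \ref{thm:main}.

\subsection{Cleaning}

The removal lemma shows that, for almost every edge, the rest of a shortest path
joining its witness can be routed through one sparse set of edges.

\begin{lemma}\label{lem:clean}
Let $G$ be a diameter-$k$-critical graph on $n$ vertices. There is a set $E'$ of all
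but $o(n^2)$ of its edges such that each $e\in E'$ lies on a path $Q_e$ with the
following properties:
\begin{itemize}
\item[(a)] $Q_e$ is a shortest path between the two vertices of a witness for $e$;
\item[(b)] $e$ is the only edge of $Q_e$ in $E'$;
\item[(c)] $Q_e$ has length $k-1$ or $k$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:clean}]
For each edge $e$, fix a witness $\{y_e,z_e\}$ and a shortest path between its
vertices. Name the ends of $e$ so that this path reads $y_e\dots a_eb_e\dots z_e$,
and associate with $e$ the two triples $(a_e,b_e,z_e)$ and $(b_e,a_e,y_e)$. For
$1\le\ell\le k-1$, let $\mathcal T_\ell$ be the set of those triples $(u,v,w)$ that
have $d(v,w)=\ell$. For such a triple $d(u,w)=\ell+1$, and Lemma \ref{lem:subpath}
shows that
\begin{equation}\label{eq:unique}
v\text{ is the only neighbor of $u$ at distance $\ell$ from }w.
\end{equation}
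So a triple $(u,v,w)\in\mathcal T_\ell$ is determined by $(u,w)$. By construction it
is also determined by $(u,v)$.

Let $\Lambda_\ell$ be the tripartite graph on $V(G)\times\{1,2,3\}$ which is the
union of the triangles $\{(u,1),(v,2),(w,3)\}$ over all
$(u,v,w)\in\mathcal T_\ell$. It has no other triangles. Indeed, suppose that $(u,1)$,
$(v',2)$ and $(w,3)$ form a triangle. Then $uv'\in E(G)$, $d(v',w)=\ell$, and
$(u,v,w)\in\mathcal T_\ell$ for some $v$. By (\ref{eq:unique}), $v'=v$.

Thus $\Lambda_\ell$ has $3n$ vertices and at most $n^2$ triangles. By
Lemma \ref{lem:removal}, some set of $o(n^2)$ edges meets all of them. An edge with
an end in $V(G)\times\{1\}$ lies in only one triangle, so all but $o(n^2)$ of the
triangles are met in their edge between the second and third parts. Taking the union
over $\ell$, we obtain a set $F$ of $o(n^2)$ pairs of vertices of $G$ such that all
but $o(n^2)$ edges $e$ satisfy
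\begin{equation}\label{eq:F}
\text{each of $\{y_e,a_e\}$ and $\{b_e,z_e\}$ is a single vertex or belongs to $F$.}
\end{equation}

Fix a shortest path for each pair in $F$, and let $S$ be the set of edges on these
paths. Then $|S|\le k|F|=o(n^2)$. Let $E'$ consist of the edges that satisfy
(\ref{eq:F}), are not in $S$, and lie on a $4$-cycle of $G$. The edges that lie on no
$4$-cycle form a graph with no $4$-cycle, so $|E(G)\setminus E'|=o(n^2)$ by
Lemma \ref{lem:KST}.

For $e\in E'$, let $Q_e$ be the fixed path from $y_e$ to $a_e$, followed by $e$ and
the fixed path from $b_e$ to $z_e$. Either fixed path may be a single vertex. This
walk has length $d(y_e,z_e)$, so it is a shortest path and (a) holds. Its edges other
than $e$ lie in $S$, which gives (b). Replacing $e$ by the other three edges of a
$4$-cycle gives a $y_e$--$z_e$ walk that avoids $e$ and is longer by two. Its length
must exceed $k$, and (c) follows.
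\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Let $G$ be a diameter-$k$-critical graph on $n$ vertices, and take $E'$ and the paths
$Q_e$ from Lemma \ref{lem:clean}. All distances below are measured in $G$. For
$e\in E'$, let $Y_e$ and $Z_e$ be the vertex sets of the two components of $Q_e-e$,
where $|Y_e|\le|Z_e|$, and let $x_e$ be the end of $e$ in $Y_e$. Then
\[
|Y_e|+|Z_e|\ge k\qquad\text{and}\qquad|Z_e|\le k.
\]
Say that $e$ \emph{owns} the pairs with one vertex in $Y_e$ and the other in $Z_e$.
If $e$ and $e'$ both own a pair, then the part of $Q_{e'}$ between its vertices is a
shortest path. It contains $e$ by Lemma \ref{lem:subpath}, and so $e=e'$ by
Lemma \ref{lem:clean}(b). Hence
\begin{equation}\label{eq:own}
\text{every pair of vertices is owned by at most one edge.}
\end{equation}

Let $E_1=\{e\in E':|Y_e|<\sqrt k\}$ and $E_2=E'\setminus E_1$. If $e\in E_2$, then
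$(|Y_e|-\sqrt k)(|Z_e|-\sqrt k)\ge0$, and so $e$ owns
$|Y_e||Z_e|\ge\sqrt k(k-\sqrt k)$ pairs. By (\ref{eq:own}),
\begin{equation}\label{eq:E2}
|E_2|\le\frac{n^2}{2\sqrt k\,(k-\sqrt k)}.
\end{equation}

To bound $|E_1|$, form a digraph on $V(G)$ with an arc $x_e\to w$ for every
$e\in E_1$ and $w\in Z_e$. By (\ref{eq:own}), no pair of vertices receives two arcs,
in the same or in opposite directions. Let $R$ be the underlying graph, and let
$\deg^+(v)$ be the number of arcs leaving $v$. We have
\begin{equation}\label{eq:eR}
e(R)=\sum_{e\in E_1}|Z_e|\ge(k-\sqrt k)\,|E_1|.
\end{equation}
Our aim is to show that $R$ has few triangles.

\begin{clm}\label{clm:harmonic}
For every $e\in E_1$ and every vertex $w$,
\[
\sum_{v\in Z_e:\ v\to w}\frac1{2d(v,w)+1}\le1.
\]
\end{clm}

\noindent{\it Proof of Claim \ref{clm:harmonic}.}
We may assume that the sum is nonempty. Let $v_1,\dots,v_s$ be the vertices of $Z_e$
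that send an arc to $w$, in their order along $Q_e$. Put $d_i=d(v_i,w)$ and
$d_*=\min_id_i$. We first show that
\begin{equation}\label{eq:strict}
d(v_i,v_j)\ge|d_i-d_j|+1\qquad\text{for }i\ne j.
\end{equation}
If this fails, then by the triangle inequality we may assume that
$d_i=d(v_i,v_j)+d_j$. Some shortest path from $v_i$ to $w$ then begins by following
$Q_e$ to $v_j$ inside $Z_e$. By Lemma \ref{lem:clean}(b), its first edge is not in
$E'$. On the other hand, the arc $v_i\to w$ comes from an edge $e'\in E'$ that has
$v_i$ as an end and owns $\{v_i,w\}$. By Lemma \ref{lem:subpath}, every shortest path
from $v_i$ to $w$ contains $e'$, and hence begins with $e'$. This contradiction
proves (\ref{eq:strict}).

Since $Q_e$ is a shortest path, (\ref{eq:strict}) gives
\[
\begin{aligned}
d_1+d_s\ge d(v_1,v_s)=\sum_{i=1}^{s-1}d(v_i,v_{i+1})
&\ge s-1+\sum_{i=1}^{s-1}|d_i-d_{i+1}|\\
&\ge s-1+(d_1-d_*)+(d_s-d_*).
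\end{aligned}
\]
Therefore $s\le2d_*+1$. Each of the $s$ terms in the sum is at most $1/(2d_*+1)$,
and the claim follows.

\medskip
Fix $e\in E_1$ and add the inequality of Claim \ref{clm:harmonic} over all $n$
vertices $w$. For each $e'\in E_1$, the vertices of $Z_{e'}$ are at distances
$1,\dots,|Z_{e'}|$ from $x_{e'}$. So if $x_{e'}\in Z_e$, then the arcs that come from
$e'$ contribute exactly $\sigma_{|Z_{e'}|}$. As $\sigma_\ell/\ell$ decreases with
$\ell$, we obtain
\[
n\ge\sum_{e'\in E_1:\ x_{e'}\in Z_e}\sigma_{|Z_{e'}|}
\ge\frac{\sigma_k}k\sum_{e'\in E_1:\ x_{e'}\in Z_e}|Z_{e'}|
=\frac{\sigma_k}k\sum_{v\in Z_e}\deg^+(v).
\]
Every oriented triangle contains a directed path with two arcs, and such a path lies
in at most one triangle. Counting these paths by their first arc and using
(\ref{eq:eR}), we find that
\[
t(R)\le\sum_{e\in E_1}\sum_{v\in Z_e}\deg^+(v)
\le\frac{kn}{\sigma_k}\,|E_1|
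\le\frac{kn}{(k-\sqrt k)\,\sigma_k}\cdot e(R).
\]
Lemma \ref{lem:NS} says that $t(R)\ge e(R)(4e(R)-n^2)/(3n)$. Comparing the two
estimates yields
\[
e(R)\le\left(1+\frac{3k}{(k-\sqrt k)\,\sigma_k}\right)\frac{n^2}4.
\]
Finally, $e(G)=|E_1|+|E_2|+o(n^2)$. So the last inequality, together with
(\ref{eq:E2}) and (\ref{eq:eR}), gives (\ref{eq:upper}). This proves
Proposition \ref{prop:upper}, and with it Theorem \ref{thm:main}.\hfill$\Box$

\section{Concluding Remarks}

Our results do not decide Conjecture \ref{conj:KN} for $3\le k\le9$. For $k=3$ the
conjectured value $n^2/8$ is also attained asymptotically by a quite different graph,
namely a clique with a pendant edge at each vertex.

The bound (\ref{eq:upper}) improves on (\ref{eq:old}) only when $k$ is large;
$k\ge10^4$ suffices. We have not tried to optimize the constants $1/8$ and $7$ in
Theorem \ref{thm:main}. It would be interesting to know whether
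\[
\left(4k\limsup_{n\to\infty}\frac{f(n,k)}{n^2}-1\right)\ln k
\]
converges as $k\to\infty$, and if so, to find its limit.

\end{document}
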